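\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\T{{\!\top\!}}
\def\tr{\mathrm{tr}}
\def\pr{\mathrm{P}}
\def\E{\mathrm{E}}
\def\var{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\wM{\widetilde M}
\def\wS{\widetilde S}
\newcommand{\ind}[1]{\mathbb{I}(#1)}

\begin{document}
\title{\textbf{Marginal calibration suffices for data-adaptive changepoint inference in high dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive tests for a change in a high-dimensional mean combine the p-values of a maximum-type and a summation-type cumulative sum statistic. Their validity rests on the asymptotic independence of the two statistics, which has been proved under restrictions on the spectrum of the covariance matrix. We show that no such restriction is needed. Under the null hypothesis, the usual Gumbel limit of the maximum already forces asymptotic independence, so the joint limit holds if and only if the two marginal limits hold. The sum need not be asymptotically normal, and the noise is constrained only one coordinate at a time. The result covers nonlinear time series with finitely many moments in polynomial dimension, and independent sub-Gaussian observations in exponential dimension. The main step shows that near equality in the Gaussian correlation inequality makes the maximum noise sensitive.
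\end{abstract}

\section{Introduction}

A change in a long panel of measurements may affect a few variables strongly or many variables weakly, and a test should be able to detect both. Suppose that we observe
\[
X_i=\mu_0+\delta\,\ind{i>\tau}+\epsilon_i\in\mathbb R^p,\qquad i=1,\ldots,n,
\]
with centered stationary noise $\epsilon_i$. We wish to test $H_0:\delta=0$ against a change $\delta\ne0$ at an unknown time $\tau<n$, where $p=p_n\to\infty$ as $n\to\infty$. Most tests start from the cumulative sum (CUSUM) statistics
\[
C_{\gamma,j}(k)=\Big\{\frac kn\Big(1-\frac kn\Big)\Big\}^{-\gamma}\frac1{\sqrt n\,\widehat\sigma_j}\Big(\sum_{i=1}^kX_{ij}-\frac kn\sum_{i=1}^nX_{ij}\Big),\qquad\gamma\in\{0,0.5\},
\]
where $\widehat\sigma_j^2$ estimates the long-run variance of coordinate $j$.

For sparse changes, \citet{jirak} and \citet{yuchen} studied, respectively, the max-$L_\infty$-type statistics
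\[
M_{n,p}=\max_{j\le p}\max_{1\le k<n}|C_{0,j}(k)|\quad\text{and}\quad
M^\dagger_{n,p}=\max_{j\le p}\max_{\lambda_n\le k\le n-\lambda_n}|C_{0.5,j}(k)|.
\]
For dense changes, \citet{wzwy} studied the sum-$L_2$-type statistic
\[
S_{n,p}=\sum_{j=1}^p\sum_{k=1}^{n-1}C_{0.5,j}^2(k).
\]
\citet{wf} proved that either maximum is asymptotically independent of $S_{n,p}$ under $H_0$. Their double-max-sum (DMS) test therefore combines the two p-values by Fisher's method. Their Gumbel limit for the maximum allows temporal dependence and a broad class of correlation matrices. Their independence theorem asks for much more: independent observations that are linear images of i.i.d.\ sub-Gaussian variables, correlation eigenvalues bounded away from zero and infinity, and $p\lesssim n^\nu$ with $\nu<3$. They left the time series case open.

A similar gap between marginal and joint results appears elsewhere. For sums and maxima of stationary sequences, \citet{hsing} assumed strong mixing. For a Gaussian vector with correlation matrix $R$, \citet{fjll} proved that the maximum and the sum of squares are asymptotically independent when the rows of $R$ have polylogarithmic Euclidean norms and the extreme eigenvalues obey further bounds. \citet{lyw} gave a proof by exponential tilting under a spectral bound. The work closest to ours is that of \citet{wzlf}, who proved asymptotic independence of max-$L_\infty$- and max-$L_2$-type CUSUM statistics for time series. They allow exponential dimension, and assume sub-Gaussian vectors, stretched-exponential decay of dependence, a long-run spectrum bounded above and below, and bounds on cross-sectional cumulants. \citet{shi} put the customary inclusion-exclusion argument in a general form, which requires control of the binomial moments of the number of exceedances.

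In this paper we close the gap for the DMS test. There are three contributions.
\begin{itemize}
\item[(a)] Whenever a max-$L_\infty$-type statistic has its usual Gumbel limit, it is \emph{noise sensitive}: resampling a vanishing fraction of the data produces an asymptotically independent copy (Theorem~\ref{th:max}). Nothing else is assumed about the correlation matrix.
\item[(b)] The joint null limit of the maximum and $S_{n,p}$ holds if and only if the two marginal limits hold (Theorem~\ref{th:main}). Since a joint limit contains its marginals, this condition cannot be weakened. The theorem allows time series, heavy tails, an arbitrary joint law of the coordinates, and a non-normal limit for $S_{n,p}$.
\item[(c)] For independent observations, the maximum is asymptotically independent of all U- and V-statistics of a fixed order, uniformly over their kernels (Theorem~\ref{th:all}). We also show by example that (b) does not extend to all local alternatives.
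\end{itemize}

Section~\ref{sec:max} treats the maximum and Section~\ref{sec:dms} the DMS method. Section~\ref{sec:ex} gives examples and Section~\ref{sec:end} concludes. The proofs are collected in the Supplementary material.

\textbf{Notations}: We write $\lesssim$ and $\asymp$ for one- and two-sided bounds with constants free of $n$, and $\Rightarrow$ for convergence in distribution. The Euclidean norm is $|\cdot|$, the largest absolute entry of a vector or matrix is $|\cdot|_\infty$, and the $L^q$ norm is $\|\cdot\|_q$. We put $X_{\cdot j}=(X_{1j},\ldots,X_{nj})^\T$, $G(x)=\exp(-e^{-x})$ and $0/0=0$.

\section{Max-$L_\infty$-aggregation}\label{sec:max}

We treat the two maxima together, with the normalizations of \citet{wf}. For $\gamma=0$, put
\[
M=M_{n,p},\qquad\wM=2M^2-\log(2p),\qquad L=\log p,\qquad\ell=n,\qquad\lambda=1.
\]
For $\gamma=0.5$, let $\ell=\lambda_n\asymp n^\lambda$ be an integer with $0<\lambda<1$, let $h_n=(n/\lambda_n-1)^2$, and put
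\[
M=M^\dagger_{n,p},\qquad\wM=\sqrt{2L}\,M-2L-\tfrac12\log(L/\pi),\qquad L=\log(p\log h_n).
\]
The p-value $1-G(\wM)$ is asymptotically uniform exactly when $\wM\Rightarrow G$.

Let $\epsilon_{ij}=g_j(e_i,e_{i-1},\ldots)$, where the $e_i$ are i.i.d.\ random elements. Their law and the functions $g_j$ may depend on $n$. Let $\sigma_j^2>0$ be the long-run variances, $R=(\rho_{jj'})$ the long-run correlation matrix, and $\xi_{ij}=\epsilon_{ij}/\sigma_j$. Following \citet{wu}, put $a_l=\max_j\|\xi_{lj}-\xi'_{lj}\|_q$ for $l\ge0$, where $\xi'_{lj}$ is computed with $e_0$ replaced by an independent copy.

\begin{assumption}[Temporal dependence and dimension]\label{a1}
For some $q>2$ and $\mathfrak a>3/2$ we have $a_l\lesssim(1+l)^{-\mathfrak a}$. Moreover $p\lesssim n^\nu$ with $0<\nu<\lambda\min\{q/2-1,\,2\mathfrak a-2\}$.
\end{assumption}

\begin{assumption}[Variance estimators]\label{a2}
We have $\widehat\sigma_j^2=X_{\cdot j}^\T WX_{\cdot j}$ for a nonrandom positive semidefinite matrix $W$ with $W\mathbf 1=0$ and $\tr W\lesssim1$. For some $c>0$, $\max_j|\widehat\sigma_j/\sigma_j-1|=O_p(n^{-c})$.
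\end{assumption}

The next assumption is an alternative to these two.

\begin{assumption}[Exponential dimension]\label{a3}
The $\epsilon_i$ are i.i.d., $\max_j\E\exp(\xi_{1j}^2/C)\le2$ for a constant $C$, and $\log^7(np)=o(\ell)$. The variance estimators are $\widehat\sigma_j^2=\{2(n-1)\}^{-1}\sum_{i=2}^n(X_{ij}-X_{i-1,j})^2$.
\end{assumption}

\begin{remark}
None of the assumptions restricts $R$. For i.i.d.\ noise, Assumption~\ref{a1} says only that $\max_j\|\xi_{1j}\|_q\lesssim1$ and $\nu<\lambda(q/2-1)$, and the difference-based estimator then satisfies Assumption~\ref{a2}. For time series, its batched version does. Both facts are proved in Lemma~\ref{l:var}.
\end{remark}

We next define the resampling. Let $w_i=\max\{\ell,\min(i,n+1-i)\}$. Under Assumptions~\ref{a1}--\ref{a2}, fix a sufficiently small constant $\eta>0$ and cut $\{1,\ldots,n\}$ into consecutive blocks $B_1,\ldots,B_N$ such that
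\[
|B_b|\asymp n^{-\eta}w_i\quad\text{for all }i\in B_b.
\]
When $\gamma=0.5$, we require $\lambda_n$ and $n-\lambda_n$ to be right endpoints of blocks. Under Assumption~\ref{a3}, take $e_i=\epsilon_i$ and $B_b=\{b\}$. In both cases let $B_0=\{i:i\le0\}$.

Independently for each $b$, with probability $\theta$, replace the innovations $(e_i)_{i\in B_b}$ by an independent copy. We write $T^{(\theta)}$ for a statistic $T$ recomputed after this replacement.

Finally, let $\mathcal W_1,\ldots,\mathcal W_p$ be the coordinates of a Brownian motion with covariance matrix $R$, and put
\[
\mathcal C_j(t)=\{t(1-t)\}^{-\gamma}\{\mathcal W_j(t)-t\mathcal W_j(1)\},\qquad Z_j^*=\sup_t|\mathcal C_j(t)|.
\]
Here $t$ ranges over $[0,1]$ if $\gamma=0$ and over $[\lambda_n/n,1-\lambda_n/n]$ if $\gamma=0.5$.

\begin{theorem}\label{th:max}
Suppose that $H_0$ holds, together with either Assumptions~\ref{a1}--\ref{a2} or Assumption~\ref{a3}.
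\begin{itemize}
\item[(i)] The convergence $\wM\Rightarrow G$ holds if and only if it holds with $M$ replaced by $\max_jZ_j^*$. A sufficient condition is that, for some $\mathcal D\subset\{1,\ldots,p\}$ with $|\mathcal D|/p\to1$,
\begin{equation}\label{berman}
L\sum_{j,j'\in\mathcal D,\ j\ne j'}|\rho_{jj'}|\,p^{-2/(1+|\rho_{jj'}|)}\to0.
\end{equation}
\item[(ii)] If $\wM\Rightarrow G$ and $\theta=\theta_n\in(0,1]$ satisfies $\theta\log p\to\infty$, then for every $x$,
\[
\pr\big(\wM\le x,\ \wM^{(\theta)}\le x\big)\to G(x)^2.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{berman} is a CUSUM version of the normal comparison condition of \citet{berman}. Suppose that $L\asymp\log p$ and $|\rho_{jj'}|\le\varrho<1$ for $j\ne j'$. Then \eqref{berman} holds if, for some $\delta_p=o(1/\log p)$, all but $o(p)$ rows of $R$ have at most $p^\kappa$ entries above $\delta_p$ in absolute value, where $\kappa<(1-\varrho)/(1+\varrho)$ is fixed. \citet{wf} require $\kappa\to0$. Part (ii) does not use \eqref{berman}.
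\end{remark}

\begin{remark}
The idea of part (ii) is as follows. For Gaussian data, the probability that no coordinate exceeds a threshold is at least the product of the marginal probabilities. The Gumbel limit says that this inequality is asymptotically an equality. By the monotonicity theorem of \citet{royen}, the non-exceedance events of disjoint sets of coordinates then stay nearly uncorrelated after smoothing. By hypercontractivity, two \emph{random} disjoint sets give nearly the same smoothed function, which must therefore be nearly constant. Analytic continuation passes from random subsets to the full set.

Royen's theorem was combined with complex analysis by \citet{dns} to obtain a quantitative correlation inequality for two sets. The use of hypercontractivity to study perturbations of Gaussian maxima is developed in \citet{chatterjee}.
\end{remark}

\section{The DMS method}\label{sec:dms}

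\subsection{Sum-$L_2$-aggregation}

Say that a random variable has \emph{order $d$} if it is a finite sum of measurable terms, each depending on the innovations in at most $d$ of the blocks $B_0,\ldots,B_N$. We need only the following property of the sum.

\begin{lemma}\label{l:sum}
Suppose that $H_0$ holds.
\begin{itemize}
\item[(i)] Under Assumptions~\ref{a1}--\ref{a2}, there are variables $T$ of a fixed order $d$ with $S_{n,p}-T=o_p(n\sqrt p)$.
\item[(ii)] Under Assumption~\ref{a3}, there are variables $T$ of order $d=o(\log p)$ with $\|S_{n,p}-T\|_2\to0$.
\end{itemize}
\end{lemma}

\subsection{Adaptive strategy}

Let $\wS=(S_{n,p}-\mathfrak m_n)/\mathfrak s_n$, with nonrandom $\mathfrak m_n$ and $\mathfrak s_n>0$. Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that $H_0$ holds, together with one of the following:
\begin{itemize}
\item[(i)] Assumptions~\ref{a1}--\ref{a2} and $\mathfrak s_n\gtrsim n\sqrt p$;
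\item[(ii)] Assumption~\ref{a3} and $\mathfrak s_n^2\gtrsim1+\var(S_{n,p})$.
\end{itemize}
Let $H$ be any distribution function. Then
\[
\pr(\wM\le x,\ \wS\le y)\to G(x)H(y)
\]
for all $x$ and all continuity points $y$ of $H$ if and only if $\wM\Rightarrow G$ and $\wS\Rightarrow H$.
\end{theorem}

By Slutsky's lemma, $\mathfrak s_n$ may be replaced by a ratio-consistent estimator, and $\mathfrak m_n$ by an estimator with error $o_p(\mathfrak s_n)$. If both marginal limits hold and $H$ is continuous, then
\[
-2\log\{1-G(\wM)\}-2\log\{1-H(\wS)\}\Rightarrow\chi_4^2 .
\]
Thus the DMS test is asymptotically exact whenever its two component tests are.

\begin{remark}
The scale used by \citet{wf} is at least of order $n\{\tr(R^2)\}^{1/2}\ge n\sqrt p$, so case (i) contains their Theorem~2. Their time series assumption has $\mathfrak a>5/2$, so that $2\mathfrak a-2>3$. For $M_{n,p}$, our restriction $\nu<2\mathfrak a-2$ therefore holds throughout their range $\nu<3$.
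\end{remark}

For independent observations, the form of the second statistic hardly matters. Let $\mathcal T_d$ be the class of statistics $\sum_{|I|\le d}h_I(X_i:i\in I)$, where $I\subset\{1,\ldots,n\}$ and the $h_I$ are arbitrary real measurable functions.

\begin{theorem}\label{th:all}
In the setting of Theorem~\ref{th:max}, suppose that the observations are independent and that $\wM\Rightarrow G$. Then, for every fixed $d$,
\[
\sup_{T\in\mathcal T_d}\ \sup_{x,y}\big|\pr(\wM\le x,\ T\le y)-G(x)\pr(T\le y)\big|\to0.
\]
\end{theorem}

\begin{remark}
No moment, normalization or limit law is required of $T$. Theorems~\ref{th:main} and~\ref{th:all} rest on the principle, due to \citet{bks}, that noise sensitive and noise stable events are asymptotically independent. Theorem~\ref{th:max} supplies the sensitivity. Stability at a fixed order comes from the bound of \citet{hkm} for polynomial threshold functions.
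\end{remark}

\section{Examples}\label{sec:ex}

In this section the observations are independent and Gaussian, $p=n$, $\gamma=0$, and the variances are estimated by differences. Assumptions~\ref{a1}--\ref{a2} then hold. We write $u(x)=\{(x+\log 2p)/2\}^{1/2}$ and define the matrix $Q$ by $\sum_kC^2_{0.5,j}(k)=X_{\cdot j}^\T QX_{\cdot j}/\widehat\sigma_j^2$. Its trace is $n-1$.

\begin{example}[Weak factors]\label{ex1}
Let $\rho=n^{-1/4}$ and $1\le m\le\log\log\log n$. Split the coordinates into $m$ groups whose sizes differ by at most one. In group $a$ let $\epsilon_{ij}=\sqrt\rho F_{ia}+\sqrt{1-\rho}\,z_{ij}$, with all $F_{ia}$ and $z_{ij}$ independent $N(0,1)$. Condition \eqref{berman} holds, although $\lambda_{\max}(R)\asymp p^{3/4}/m$.

We have $\max_j|\widehat\sigma_j-1|=O_p(\sqrt{\log n/n})$, and the terms of $\sum_j\epsilon_{\cdot j}^\T Q\epsilon_{\cdot j}$ that involve $z$ have standard deviation $O(n\sqrt p)$. Hence
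\begin{equation}\label{factor}
S_{n,p}-(n+2)p=\frac{\rho p}m\sum_{a=1}^m\big(F_{\cdot a}^\T QF_{\cdot a}-\tr Q\big)+O_p(n^{3/2}\log n).
\end{equation}
Let $\mathfrak m_n=(n+2)p$, and let $\mathfrak s_n\asymp n^{7/4}/\sqrt m$ be the standard deviation of the leading term. The limit of $\wS$ is the standardized Anderson--Darling law if $m=1$, and is normal if $m\to\infty$. Theorem~\ref{th:main} gives independence in both cases.
\end{example}

\begin{example}[Divergence of inclusion-exclusion]
Let $R$ be block diagonal, with blocks of size $k\asymp p^\kappa$ and correlation $\varrho\in(0,1)$ within blocks, where $(1-\varrho)/(1+\varrho)<\kappa<1-\varrho$. In the first block we may write
\[
\mathcal C_j=\varrho\,\mathcal C_1+\sqrt{\varrho(1-\varrho)}\,\mathcal B_0+\sqrt{1-\varrho}\,\mathcal B_j,\qquad2\le j\le k,
\]
where $\mathcal C_1,\mathcal B_0,\mathcal B_2,\ldots$ are independent Brownian bridges. Let $u=u(x)$. Given $Z_1^*>u$, we have $Z_1^*=\{1+o_p(1)\}u$, and so
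\[
\max_{2\le j\le k}Z_j^*\le\{\varrho+\sqrt{\kappa(1-\varrho)}+o_p(1)\}u.
\]
The constant is less than one. A block therefore contains an exceedance with probability $\{1+o(1)\}ke^{-x}/p$. The blocks are independent, so $\wM\Rightarrow G$ and our theorems apply. Yet evaluation at $t=1/2$ shows that the second inclusion-exclusion term diverges:
\[
\sum_{j<j'}\pr(Z_j^*>u,\ Z_{j'}^*>u)\ge p^{1+\kappa-2/(1+\varrho)+o(1)}\to\infty.
\]
\end{example}

\begin{example}[Failure under a local alternative]\label{ex3}
Take $n$ even and $m=\lfloor\log\log\log n\rfloor$. Let $\{v_j:j\in\mathcal A\}$ be a $1/m$-net of the unit sphere of $\mathbb R^m$, with $|\mathcal A|\le(3m)^m\le\log n$. Put $\epsilon_{ij}=v_j^\T F_i$ for $j\in\mathcal A$, and generate the other coordinates as in Example~\ref{ex1}. Under $H_0$ we still have $\wM\Rightarrow G$ and $\wS\Rightarrow N(0,1)$.

Now let $\tau=n/2$, $u=u(0)$ and $\delta_j=4n^{-1/2}(u-\sqrt m/2)\ind{j\in\mathcal A}$. The coordinates in $\mathcal A$ contribute $O_p(n\log^2n)$ to $S_{n,p}$, so \eqref{factor} is unchanged. The maximum over $\mathcal A^c$ differs by $o_p(1/u)$ from a function of $z$ alone, and it is below $u$ with probability tending to $e^{-1}$.

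Let $\mathcal B(t)\in\mathbb R^m$ be the unweighted CUSUM process of $F$. The maximum over $\mathcal A$ equals
\[
\max_t\big\{(u-\sqrt m/2)(1-|2t-1|)+|\mathcal B(t)|\big\}+o_p(1)=u+|\mathcal B(1/2)|-\sqrt m/2+o_p(1).
\]
Indeed, the maximizer is within $O_p(\sqrt m/u)$ of $1/2$, and $\mathcal B$ varies there by $O_p(m^{3/4}u^{-1/2})$.

By the central limit theorem over the factors, $|\mathcal B(1/2)|-\sqrt m/2$ and $\wS$ converge jointly to centered normal variables $N_1,N_2$. Their correlation is positive, because $\cov\{\mathcal B_a(1/2)^2,F_{\cdot a}^\T QF_{\cdot a}\}\asymp n$. Therefore
\[
\pr(\wM\le0,\ \wS\le0)\to e^{-1}\pr(N_1\le0,\ N_2\le0)>e^{-1}/4,
\]
whereas the product of the marginal probabilities tends to $e^{-1}/4$.
\end{example}

\section{Concluding remarks}\label{sec:end}

To justify the size of the DMS test, it is enough to calibrate its two components separately. The Gaussian step behind this, Proposition~\ref{p:rigid}, concerns arbitrary symmetric polyhedra and may be useful for other max-sum tests.

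Our theorems concern the null hypothesis. The alternative in Example~\ref{ex3} meets the sparsity and signal conditions of \citet[Theorem~3]{wf}, so the eigenvalue assumption in that theorem cannot simply be replaced by the two marginal null limits. We do not determine the weakest substitute. We also do not claim that the ranges of $p$ in Assumptions~\ref{a1} and~\ref{a3} are optimal.

\section*{Supplementary material}
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\renewcommand{\theproposition}{S.\arabic{proposition}}

We assume $H_0$ throughout. Quoted results and auxiliary estimates are in Section~\ref{sec:facts}.

Define $u(x)$ by $\{\wM\le x\}=\{M\le u(x)\}$. For fixed $x<x'$,
\begin{equation}\label{spacing}
u(x)\asymp L^{1/2},\qquad u(x')-u(x)\asymp L^{-1/2},\qquad L\lesssim\log(np).
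\end{equation}
Let $\mathcal K$ be the range of $k$ in $M$, with the harmless value $k=n$ included when $\gamma=0$. Let $\mathcal K'$ be the set of right endpoints of blocks that lie in $\mathcal K$, and put $\bar w_b=\min_{i\in B_b}w_i$.

If $Y$ is a standard Gaussian vector and $0\le r\le1$, we write $Y_r=rY+\sqrt{1-r^2}\,Y'$, with $Y'$ an independent copy. A \emph{symmetric polyhedron} is a finite intersection of sets $\{y:|v^\T y|\le1\}$.

\section{Proof of Theorem~\ref{th:max}}

\subsection{For Gaussian data sequences}

\begin{proposition}\label{p:rigid}
For each $n$, let $Y$ be a standard Gaussian vector of any dimension, let $K_1,\ldots,K_p$ be symmetric polyhedra, and let $r\in[0,1]$. Put $K=\bigcap_jK_j$ and $\pi_j=\pr(Y\notin K_j)$. If
\[
\Delta:=\frac{\pr(Y\in K)}{\prod_j(1-\pi_j)}-1\to0\qquad\text{and}\qquad\omega:=\sum_j\pi_j^{2/(1+r)}\to0,
\]
then $\pr(Y\in K,\ Y_r\in K)-\pr(Y\in K)^2\to0$.
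\end{proposition}

\begin{proof}
Let $Uf(y)=\E f(\sqrt r\,y+\sqrt{1-r}\,Y')$. Moments of functions are taken under the law of $Y$. Since $\E\{f(Y)g(Y_r)\}=\E(Uf\cdot Ug)$, we must show that $\var(U1_K)\to0$.

\textbf{Step 1}: For $J\subset\{1,\ldots,p\}$ put $f_J=\prod_{j\in J}1_{K_j}$ and $\Pi_J=\prod_{j\in J}(1-\pi_j)$. Repeated use of the correlation inequality in Lemma~\ref{f:gauss}(i) gives $\E f_J\ge\Pi_J$ and $\pr(Y\in K)\ge\Pi_{J^c}\E f_J$. Hence
\[
\Pi_J\le\E f_J\le(1+\Delta)\Pi_J.
\]
For disjoint $J$ and $J'$, the monotonicity in the same lemma now gives
\begin{equation}\label{disjoint}
\cov(Uf_J,Uf_{J'})\le\cov(f_J,f_{J'})=\E f_{J\cup J'}-\E f_J\,\E f_{J'}\le\Delta.
\end{equation}

\textbf{Step 2}: Let $\mathcal N(y)$ be the number of $j$ with $y\notin K_j$, and fix $z\in[1/2,1)$. Independently for each $j$, place $j$ in $J$ with probability $1-z$, in $J'$ with probability $1-z$, and in neither set otherwise. The averages of $f_J$ and of $f_{J'}$ over this choice both equal $z^{\mathcal N}$.

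Changing whether $j$ belongs to $J$ changes $Uf_J(y)$ by at most $U1_{K_j^c}(y)$. Apply the Efron--Stein inequality at each $y$, integrate, and use Lemma~\ref{f:gauss}(ii). This yields
\[
\E_J\|Uf_J-Uz^{\mathcal N}\|_2^2\le\sum_j\|U1_{K_j^c}\|_2^2=\sum_j\pr(Y\notin K_j,\ Y_r\notin K_j)\le\omega.
\]
The same bound holds for $J'$. All these functions take values in $[0,1]$, so averaging \eqref{disjoint} gives
\[
\var(Uz^{\mathcal N})\le\Delta+2\sqrt\omega\to0.
\]

\textbf{Step 3}: The function $\psi_n(z)=\E\{Uz^{\mathcal N}\cdot(U1_K-\E1_K)\}$ is a polynomial in $z$, bounded by one on the complex unit disc. By Step 2 it tends to zero at every point of $[1/2,1)$. Vitali's convergence theorem gives $\psi_n(0)\to0$. At $z=0$ we have $z^{\mathcal N}=1_K$, so $\psi_n(0)=\var(U1_K)$.
\end{proof}

Put $Z_j=\max_{k\in\mathcal K'}|\mathcal C_j(k/n)|$ and $Z=\max_jZ_j$.

\begin{lemma}\label{l:tail}
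For every $x$, both $p\,\pr\{Z_1^*>u(x)\}$ and $p\,\pr\{Z_1>u(x)\}$ tend to $e^{-x}$. Consequently, $\pr\{Z\le u(x)\}-\pr\{\max_jZ_j^*\le u(x)\}\to0$.
\end{lemma}

\begin{proof}
Write $u=u(x)$ and $\pi^*=\pr(Z_1^*>u)$. If $\gamma=0$, Lemma~\ref{f:tail} gives $\pi^*=\{2+o(1)\}e^{-2u^2}=\{1+o(1)\}e^{-x}/p$.

If $\gamma=0.5$, the time change $s=\log\{t/(1-t)\}$ shows that $Z_1^*$ has the law of $\sup_{[0,T]}|\mathcal V|$, where $T=\log h_n\to\infty$ and $\mathcal V$ is the process in Lemma~\ref{f:tail}. Covering $[0,T]$ by unit intervals gives
\[
p\pi^*\le\{1+o(1)\}\,p\lceil T\rceil\,ue^{-u^2/2}/\sqrt{2\pi}\to e^{-x}.
\]
The correlation inequality, applied on finite grids and passed to the limit, gives
\[
(1-\pi^*)^p\le\pr\Big(\sup_{[0,pT]}|\mathcal V|\le u\Big)\to G(x).
\]
Thus $p\pi^*\to e^{-x}$ in this case too.

Let $\vartheta=\max_b|B_b|/\bar w_b$. Under either set of assumptions, $\vartheta\log^2(np)\to0$. By the reflection principle, outside an event of probability $o(1/p)$, we have $|\mathcal W_1(1)|\lesssim\sqrt{\log(np)}$ and the oscillation of $\mathcal W_1$ over each rescaled block is $O(\sqrt{|B_b|\log(np)/n})$. On the part of block $b$ in the scan range, the weight $\{t(1-t)\}^{-\gamma}$ has order $(n/\bar w_b)^{1/2}$ and varies by a factor $1+O(\vartheta)$. Hence
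\[
Z_1\le Z_1^*\le(1+C\vartheta)Z_1+C\sqrt{\vartheta\log(np)}.
\]
The claim for $Z_1$ follows from \eqref{spacing}. The last claim follows from $Z_j\le Z_j^*$ and a union bound.
\end{proof}

\begin{lemma}\label{l:berman}
Under \eqref{berman}, $\pr\{Z\le u(x)\}\to G(x)$ for every $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tail} we may discard the coordinates outside $\mathcal D$. The vectors $V_j=(\mathcal C_j(k/n))_{k\in\mathcal K'}$ satisfy $\cov(V_j,V_{j'})=\rho_{jj'}\Lambda$ for a matrix $\Lambda$ with $|\Lambda|_\infty\le1$.

Fix $x<x'$. By mollifying a Lipschitz function of $|y|_\infty$, choose a smooth $\phi$ with values in $[0,1]$ that equals one for $|y|_\infty\le u(x)$, vanishes for $|y|_\infty\ge u(x')$, and satisfies $\sum_k|\partial_k\phi|\lesssim\sqrt L$. Let $\E_t$ and $\pr_t$ correspond to the correlation matrix $tR+(1-t)I$. Gaussian interpolation gives
\begin{align*}
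\Big|\frac{d}{dt}\E_t\prod_j\phi(V_j)\Big|
&=\Big|\sum_{j<j'}\rho_{jj'}\E_t\Big\{\nabla\phi(V_j)^\T\Lambda\nabla\phi(V_{j'})\prod_{l\ne j,j'}\phi(V_l)\Big\}\Big|\\
&\lesssim L\sum_{j<j'}|\rho_{jj'}|\,\pr_t\{Z_j>u(x),\ Z_{j'}>u(x)\}.
\end{align*}
By symmetry and Lemmas~\ref{f:gauss}(ii) and~\ref{l:tail}, the last probability is $O(p^{-2/(1+|\rho_{jj'}|)})$. The derivative thus tends to zero uniformly in $t$. Comparison with the independent case $t=0$ gives
\[
\limsup\pr\{Z\le u(x)\}\le G(x'),\qquad\liminf\pr\{Z\le u(x')\}\ge G(x).
\]
Since $x<x'$ are arbitrary and $G$ is continuous, the lemma follows.
\end{proof}

\subsection{For non-Gaussian data sequences}

We use Lindeberg's method with the smooth maximum, in the manner of \citet{cck}.

\begin{lemma}\label{l:lind}
Let $\zeta_b,\zeta_b'$, $1\le b\le N$, be independent centered vectors in $\mathbb R^m$, $m\ge3$. For $\varsigma>0$ put $\beta=\varsigma^{-1}\log m$ and $\mu_3(\zeta)=\max_l\E(e^{2\beta|\zeta|_\infty}|\zeta_l|^3)$. Then, for every $u$,
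\begin{multline*}
\pr\Big(\max_l\sum_b\zeta_{bl}\le u\Big)-\pr\Big(\max_l\sum_b\zeta'_{bl}\le u+2\varsigma\Big)\\
\le\frac{C\beta}\varsigma\sum_b\big\{|\cov(\zeta_b)-\cov(\zeta_b')|_\infty+\beta\mu_3(\zeta_b)+\beta\mu_3(\zeta_b')\big\},
\end{multline*}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $F(y)=\beta^{-1}\log\sum_le^{\beta y_l}$, so that $0\le F(y)-\max_ly_l\le\varsigma$. Let $\varphi$ decrease smoothly from one to zero on $[u+\varsigma,u+2\varsigma]$, with $|\varphi^{(s)}|\lesssim\varsigma^{-s}$ for $s\le3$, and put $h=\varphi\circ F$.

The numbers $\partial_lF(y)$ form a probability vector. The $s$th derivative of $F$ in a direction $v$ is $\beta^{s-1}$ times the $s$th cumulant of $(v_l)$ under this vector. Hence
\[
\sum_{l,l'}|\partial_l\partial_{l'}h|\lesssim\frac\beta\varsigma,\qquad
|\partial_v^3h(y)|\lesssim\frac{\beta^2}\varsigma\sum_l\partial_lF(y)|v_l|^3.
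\]
Also $\partial_lF(y+tv)\le e^{2\beta|v|_\infty}\partial_lF(y)$ for $0\le t\le1$.

Replace $\zeta_b$ by $\zeta_b'$ one index at a time, and expand $h$ to second order about the sum of the other terms. That sum is independent of $\zeta_b$ and $\zeta_b'$. The linear terms have mean zero, and the preceding bounds control the quadratic terms and the remainders.
\end{proof}

Write $Z=Z(Y)$, where $Y$ is a standard Gaussian vector that linearly generates the increments of $\mathcal W$ over the blocks.

\begin{lemma}\label{l:transfer}
Let $\theta=\theta_n\in[0,1]$ and $r=1-\theta$. Put
\[
P_n(x)=\pr\{\max(M,M^{(\theta)})\le u(x)\},\qquad P_n'(x)=\pr\{\max(Z(Y),Z(Y_r))\le u(x)\}.
\]
Under the assumptions of Theorem~\ref{th:max}, $P_n(x)\le P_n'(x')+o(1)$ and $P_n'(x)\le P_n(x')+o(1)$ whenever $x<x'$.
\end{lemma}

\begin{proof}
By Assumption~\ref{a2} or Lemma~\ref{l:var}(ii), $L\max_j|\widehat\sigma_j/\sigma_j-1|=o_p(1)$. In view of \eqref{spacing}, we may replace $\widehat\sigma_j$ by $\sigma_j$. The CUSUMs then become
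\[
\bar C_j(k)=\sum_ic_{ki}\xi_{ij},\qquad c_{ki}=n^{-1/2}\{(k/n)(1-k/n)\}^{-\gamma}\{\ind{i\le k}-k/n\}.
\]
For $k\in\mathcal K$ and fixed $s>1$, direct calculation gives
\begin{equation}\label{weights}
|c_{ki}|\le w_i^{-1/2},\qquad\sum_iw_i^{-1}\lesssim\log n,\qquad\sum_iw_i^{-s}\lesssim\ell^{1-s}.
\end{equation}
For $k\in\mathcal K'$, the weight $c_{ki}$ is constant on each $B_b$. We denote its value by $c_{kb}$.

We shall approximate the block sums $s_{bj}=\sum_{i\in B_b}\xi_{ij}$ by centered functions $z_{bj}$ of $(e_i)_{i\in B_b}$, and apply Lemma~\ref{l:lind} in both directions to
\[
\zeta_b=\big(\pm c_{kb}z_{bj},\ \pm c_{kb}z_{bj}^{(\theta)}\big)_{j\le p,\ k\in\mathcal K'}.
\]
These vectors are independent and have dimension at most $4np$. Moreover, $\cov(z_{bj},z_{bj'}^{(\theta)})=r\cov(z_{bj},z_{bj'})$. Define $\zeta_b'$ in the same way from a pair of jointly Gaussian vectors with covariances $|B_b|R$ and cross-covariance $r|B_b|R$. The largest entry of $\sum_b\zeta_b'$ has the law of $\max(Z(Y),Z(Y_r))$.

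Under Assumption~\ref{a3}, take $z_{bj}=\xi_{bj}$. The covariances then agree. Let $\varsigma\sqrt{\log(np)}\to0$ sufficiently slowly. The variable $\max_j|\xi_{bj}|$ has sub-Gaussian norm $O(\sqrt{\log p})$, and $\beta\sqrt{\log p/\ell}\to0$. By the Cauchy--Schwarz inequality, $\mu_3(\zeta_b)\lesssim w_b^{-3/2}$, and the same holds for $\zeta_b'$. The error in Lemma~\ref{l:lind} is $O\{\varsigma^{-3}\log^2(np)\,\ell^{-1/2}\}=o(1)$, as required.

Now suppose that Assumptions~\ref{a1}--\ref{a2} hold. By \eqref{weights}, $N\lesssim n^\eta\log n\lesssim n^{2\eta}$. The comparisons of exponents below are valid for small $\eta$ because $0<\nu<\lambda(q/2-1)$.

\textbf{Step 1}: Fix $j$. By \eqref{maxnag} and \eqref{weights}, the probability that some block $B_b$ has an initial partial sum above $n^{-\eta/3}\bar w_b^{1/2}$ in absolute value is
\[
O(n^{q\eta/2}\ell^{1-q/2})=O(n^{-\nu-\eta}).
\]
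Similarly,
\begin{equation}\label{global}
\pr\Big(\max_{k\le n}\Big|\sum_{i\le k}\xi_{ij}\Big|>n^{1/2+\eta/3}\Big)\lesssim n^{-\nu-\eta}.
\end{equation}
With probability tending to one, none of these events occurs for any $j$.

Let $k\in\mathcal K\cap B_b$, and let $k'\in\mathcal K'$ be the right endpoint of $B_b$. Between $k$ and $k'$, the quantity $\sum_{i\le k}\xi_{ij}-(k/n)\sum_{i\le n}\xi_{ij}$ then changes by $O(n^{-\eta/3}\bar w_b^{1/2})$. Its multiplier in $\bar C_j$ has order $\bar w_b^{-1/2}$ and changes by a factor $1+O(n^{-\eta})$. Thus, uniformly in $j$ and $k$,
\[
\bar C_j(k)=\{1+O(n^{-\eta})\}\bar C_j(k')+O(n^{-\eta/3}).
\]
We may therefore replace $\mathcal K$ by $\mathcal K'$.

\textbf{Step 2}: Define
\[
y_{bj}=\E\{s_{bj}\mid(e_i)_{i\in B_b}\},\qquad y_{bj}'=y_{bj}\,\ind{|y_{bj}|\le2n^{-\eta/3}\bar w_b^{1/2}},\qquad z_{bj}=y_{bj}'-\E y_{bj}'.
\]
By Lemma~\ref{l:dep}(ii), $\|s_{bj}-y_{bj}\|_q\lesssim1$. Hence
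\[
\pr(|s_{bj}-y_{bj}|>n^{-3\eta}\ell^{1/2})\lesssim n^{3q\eta-\lambda q/2}\le n^{-\nu-3\eta}.
\]
Together with Step 1, this shows that $\pr(y_{bj}'\ne y_{bj})\lesssim n^{-\nu}$, and that with probability tending to one no $y_{bj}$ is truncated. Since $\|y_{bj}\|_q\lesssim\bar w_b^{1/2}$ by Lemma~\ref{l:dep}(i), H\"older's inequality gives
\[
|\E y_{bj}'|\le\|y_{bj}-y_{bj}'\|_2\lesssim\bar w_b^{1/2}n^{-\nu(1/2-1/q)}\le n^{-3\eta}\bar w_b^{1/2}.
\]
Consequently $s_{bj}-z_{bj}=O(n^{-3\eta}\bar w_b^{1/2})$ in $L^2$. The same bound holds simultaneously for all $b$ and $j$ with probability tending to one. On that event,
\[
\max_{j\le p,\ k\in\mathcal K'}\Big|\bar C_j(k)-\sum_bc_{kb}z_{bj}\Big|\lesssim Nn^{-3\eta}\lesssim n^{-\eta}.
\]
The resampled data have the same law as the original data, so Steps 1 and 2 apply to them as well.

\textbf{Step 3}: The $L^2$ bound in Step 2 and Lemma~\ref{l:dep}(iii) give
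\[
\cov(z_{bj},z_{bj'})=|B_b|\rho_{jj'}+O(n^{-3\eta}\bar w_b).
\]
Hence $\sum_b|\cov(\zeta_b)-\cov(\zeta_b')|_\infty\lesssim n^{-\eta}$. Take $\varsigma=1/\log n$, so that $\beta\lesssim\log^2n$. We have $|\zeta_b|_\infty\le4n^{-\eta/3}$, and the entries of $\zeta_b$ and $\zeta_b'$ have variance $O(n^{-\eta})$. Therefore
\[
\sum_b\{\mu_3(\zeta_b)+\mu_3(\zeta_b')\}\lesssim Nn^{-4\eta/3}\lesssim n^{-\eta/3}\log n.
\]
The error in Lemma~\ref{l:lind} tends to zero, and $\varsigma=o(L^{-1/2})$. This proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th:max}]
Lemma~\ref{l:transfer} with $\theta=0$ shows that $\wM\Rightarrow G$ is equivalent to $\pr\{Z\le u(x)\}\to G(x)$ for all $x$. Part (i) follows from Lemmas~\ref{l:tail} and~\ref{l:berman}.

For part (ii), apply Proposition~\ref{p:rigid} with $K_j=\{y:Z_j(y)\le u(x)\}$ and $r=1-\theta$. All the $\pi_j$ are equal, and $p\pi_1\to e^{-x}$. The Gumbel limit gives $\Delta\to0$. Also $\omega=p\pi_1\cdot\pi_1^{\theta/(2-\theta)}\to0$, because $\theta\log p\to\infty$. Thus $P_n'(x)\to G(x)^2$ for every $x$, and Lemma~\ref{l:transfer} gives the same limit for $P_n(x)$.
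\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:all}}

\subsection{Approximation of the sum}

\begin{proof}[Proof of Lemma~\ref{l:sum}]
With $Q$ as in Section~\ref{sec:ex}, put $\chi_j=|Q^{1/2}\xi_{\cdot j}|$ and $v_j=\widehat\sigma_j/\sigma_j$. Then $S_{n,p}=\sum_j\chi_j^2/v_j^2$.

(i) Let $m=\min_{b\ge1}|B_b|\asymp n^{\lambda-\eta}$ and $\xi^\circ_{ij}=\E(\xi_{ij}\mid e_{i-m},\ldots,e_i)$. Each $\xi^\circ_{ij}$ depends on at most two blocks. Define
\[
\chi_j^\circ=|Q^{1/2}\xi^\circ_{\cdot j}|,\qquad v_j^\circ=|W^{1/2}\xi^\circ_{\cdot j}|,\qquad S^\circ=\sum_j(\chi_j^\circ/v_j^\circ)^2.
\]
Since $\nu<\lambda(2\mathfrak a-2)$, we have $pm^{2-2\mathfrak a}\lesssim n^{-2\eta}$ for small $\eta$. Applying Lemma~\ref{l:dep}(i) to the eigenvectors of $Q$ and $W$ gives
\[
\E\sum_j\chi_j^2\lesssim np,\qquad\E\sum_j(\chi_j-\chi_j^\circ)^2\lesssim n^{1-2\eta},\qquad\E\sum_j(v_j-v_j^\circ)^2\lesssim n^{-2\eta}.
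\]
In particular, $S_{n,p}=O_p(np)$ and $\max_j|v_j^\circ-1|=O_p(n^{-c'})$, where $c'=\min(c,\eta)$. By \eqref{global} and $\sum_kn/\{k(n-k)\}\lesssim\log n$, we also have $\max_j\chi_j^2=O_p(n^{1+\eta})$. The triangle inequality in $\mathbb R^p$ yields
\[
\big(\sqrt{S_{n,p}}-\sqrt{S^\circ}\big)^2\le\sum_j(\chi_j/v_j-\chi_j^\circ/v_j^\circ)^2=O_p(n^{1-\eta}).
\]
Hence $S_{n,p}-S^\circ=O_p(n^{1-\eta/2}\sqrt p)$.

Now set
\[
T=\sum_j(\chi_j^\circ)^2\sum_{s=0}^{k-1}\{1-(v_j^\circ)^2\}^s.
\]
Summing the geometric series gives $|S^\circ-T|\le S^\circ\max_j|1-(v_j^\circ)^2|^k=O_p(n^{1+\nu-c'k})$. This is $o_p(1)$ for a large fixed $k$. As a polynomial of degree at most $2k$ in the $\xi^\circ_{ij}$, the variable $T$ has order $4k$.

(ii) Define $T$ by the same formula with $\chi_j$ and $v_j$ in place of $\chi_j^\circ$ and $v_j^\circ$, and with $k=\lceil4\log p/\log n\rceil+20$. Its order is $2k=o(\log p)$. The Cauchy--Schwarz inequality gives $|\xi_{ij}-\xi_{i'j}|^2\le2n^2v_j^2$, and hence $\chi_j^2\le2n^4v_j^2$. For large $n$ we have $k\le n^{1/3}$, so Lemma~\ref{l:var}(ii) gives $\|1-v_j^2\|_{2k}\le n^{-1/4}$. Therefore
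\[
\|S_{n,p}-T\|_2\le2n^4\sum_j\|1-v_j^2\|_{2k}^k\le2n^4p\,n^{-k/4}\le2/n.\qedhere
\]
\end{proof}

\subsection{From noise sensitivity to independence}

Let $\mathcal Pg=\E\{g^{(\theta)}\mid(e_i)_{i\le n}\}$. In the orthogonal Hoeffding decomposition with respect to the blocks, $\mathcal P$ multiplies each component that involves $k$ blocks by $(1-\theta)^k$. Thus $\mathcal P$ is self-adjoint and $\var(\mathcal Pf)\le\cov(f,\mathcal Pf)=\cov(f,f^{(\theta)})$.

For $f$ and $g$ with values in $[0,1]$, the identity $\cov(f,g)=\cov(\mathcal Pf,g)+\E\{f(g-\mathcal Pg)\}$ gives
\begin{equation}\label{decouple}
|\cov(f,g)|\le\cov(f,f^{(\theta)})^{1/2}+\E|g-g^{(\theta)}|.
\end{equation}
Suppose that $\wM\Rightarrow G$, and take $f=\ind{\wM\le x}$. By Theorem~\ref{th:max}(ii), the first term on the right tends to zero whenever $\theta\log p\to\infty$.

The next lemma bounds the second term. Its reduction from a product space to the cube was used for halfspaces by \citet{bow}.

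\begin{lemma}\label{l:stable}
If $T$ has order $d$, $y\in\mathbb R$ and $g=\ind{T\le y}$, then $\E|g-g^{(\theta)}|\le C_d\theta^{1/(4d+6)}$ for $0<\theta<1$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Take two independent copies of all the innovations. For $s\in\{-1,1\}^{N+1}$, let $T(s)$ be $T$ computed from the first copy on blocks with $s_b=1$ and from the second copy on the other blocks. Given both copies, $T(s)$ is a sum of functions of at most $d$ signs, and so is a polynomial of degree at most $d$.

Let $s$ be uniform, and obtain $s'$ by reversing each sign independently with probability $\theta$. Then $(T(s),T(s'))$ has the law of $(T,T^{(\theta)})$. Apply Lemma~\ref{f:ptf} conditionally on the two copies.
\end{proof}

Taking $\theta=(\log p)^{-1/2}$ in \eqref{decouple}, we obtain, for fixed $x$ and $d$,
\begin{equation}\label{uniform}
\sup_{T\text{ of order }d}\ \sup_y\big|\pr(\wM\le x,\ T\le y)-G(x)\pr(T\le y)\big|\to0.
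\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Joint convergence implies marginal convergence. Conversely, suppose that $\wM\Rightarrow G$ and $\wS\Rightarrow H$, and take $T$ from Lemma~\ref{l:sum}. In both cases, $\widetilde T=(T-\mathfrak m_n)/\mathfrak s_n$ equals $\wS+o_p(1)$. It suffices to prove the joint limit for $(\wM,\widetilde T)$. In case (i), this is immediate from \eqref{uniform}.

In case (ii), take $\theta=(d\log p)^{-1/2}$. Since $d=o(\log p)$, we have $\theta\log p\to\infty$ and $\theta d\to0$. The Hoeffding components of $T$ involve at most $d$ blocks, and $\var(T)\lesssim\mathfrak s_n^2$. Hence
\[
\E\big(\widetilde T-\widetilde T^{(\theta)}\big)^2\le2\{1-(1-\theta)^d\}\var(\widetilde T)\lesssim\theta d\to0.
\]
By \eqref{decouple}, $\cov\{\ind{\wM\le x},h(\widetilde T)\}\to0$ for every Lipschitz $h$ with values in $[0,1]$. The joint limit follows.
\end{proof}

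\begin{proof}[Proof of Theorem~\ref{th:all}]
We may take $e_i=\epsilon_i$. Every member of $\mathcal T_d$ then has order $d$, so \eqref{uniform} applies. Monotonicity in $x$ and continuity of $G$ make the convergence uniform in $x$.
\end{proof}

\section{Some useful facts}\label{sec:facts}

\begin{lemma}\label{f:gauss}
Let $Y$ be a standard Gaussian vector.
\begin{itemize}
\item[(i)] For symmetric polyhedra $K$ and $K'$, the function $r\mapsto\pr(Y\in K,\ Y_r\in K')$ is nondecreasing on $[0,1]$. In particular, $\pr(Y\in K\cap K')\ge\pr(Y\in K)\pr(Y\in K')$.
\item[(ii)] For measurable $E$ and $r\in[0,1]$, $\pr(Y\in E,\ Y_r\in E)\le\pr(Y\in E)^{2/(1+r)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is due to \citet{royen}; see \citet[Section~2]{lm} and \citet[Proposition~21]{dns}. Part (ii) is the hypercontractive inequality of \citet{nelson}, applied to an indicator.
\end{proof}

\begin{lemma}\label{f:ptf}
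Let $T$ be a real polynomial of degree at most $d$ on $\{-1,1\}^m$. Let $s$ be uniform, and obtain $s'$ by reversing each sign independently with probability $\theta\in(0,1)$. Then $\pr\{\ind{T(s)\le0}\ne\ind{T(s')\le0}\}\le C_d\theta^{1/(4d+6)}$, where $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
See \citet[Theorem~1.3]{hkm}.
\end{proof}

\begin{lemma}\label{f:tail}
Let $\mathcal B$ be a Brownian bridge, and let $\mathcal V$ be the continuous centered Gaussian process with covariance $e^{-|s-t|/2}$. As $u\to\infty$,
\[
\pr\Big(\sup_{[0,1]}|\mathcal B|>u\Big)=\{2+o(1)\}e^{-2u^2},\qquad
\pr\Big(\sup_{[0,1]}|\mathcal V|>u\Big)=\{1+o(1)\}\frac{ue^{-u^2/2}}{\sqrt{2\pi}}.
\]
As $T\to\infty$, $\sqrt{2\log T}\sup_{[0,T]}|\mathcal V|-2\log T-\frac12\log(\pi^{-1}\log T)\Rightarrow G$.
\end{lemma}
\begin{proof}
The first statement follows from Kolmogorov's series. For the second, see \citet[Theorem~A.3.3]{ch}. The third is due to \citet{de}.
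\end{proof}

\begin{lemma}\label{f:nag}
Let $y_i=g(e_i,e_{i-1},\ldots)$ be centered. Suppose that its $L^q$ dependence coefficients are at most $C_0(1+l)^{-\mathfrak a}$, with $q>2$ and $\mathfrak a>3/2$. Then, for $t>0$,
\[
\pr\Big(\Big|\sum_{i=1}^my_i\Big|>t\Big)\le Cmt^{-q}+C\exp\{-t^2/(Cm)\},
\]
where $C$ depends only on $q$, $\mathfrak a$ and $C_0$.
\end{lemma}
\begin{proof}
This is a special case of the Nagaev inequality of \citet[Theorem~2]{wuwu}.
\end{proof}

Every initial segment of $\{1,\ldots,m\}$ is a union of at most $\log_2(2m)$ dyadic intervals. A union bound over these intervals gives, for $m\le n$,
\begin{equation}\label{maxnag}
\pr\Big(\max_{k\le m}\Big|\sum_{i=1}^ky_i\Big|>t\Big)\lesssim\frac{m\log^{q+1}n}{t^q}+n\exp\Big(-\frac{t^2}{Cm\log^2n}\Big).
\end{equation}

\begin{lemma}\label{l:dep}
Under Assumption~\ref{a1}, the following bounds hold uniformly over $j,j'$, vectors $c\in\mathbb R^n$, integers $m\ge1$ and intervals $B$.
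\begin{itemize}
\item[(i)] $\|\sum_ic_i\xi_{ij}\|_q\lesssim|c|$ and $\|\sum_ic_i\{\xi_{ij}-\E(\xi_{ij}\mid e_{i-m},\ldots,e_i)\}\|_q\lesssim|c|\,m^{1-\mathfrak a}$.
\item[(ii)] $\|\sum_{i\in B}\{\xi_{ij}-\E(\xi_{ij}\mid e_s,s\in B)\}\|_q\lesssim1$.
\item[(iii)] $\cov(\sum_{i\in B}\xi_{ij},\sum_{i\in B}\xi_{ij'})=|B|\rho_{jj'}+O(|B|^{1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal Q_s=\E(\,\cdot\mid e_s,e_{s+1},\ldots)-\E(\,\cdot\mid e_{s+1},\ldots)$. These operators produce reverse martingale differences in $s$, and
\begin{equation}\label{proj}
\xi_{ij}=\sum_{l\ge0}\mathcal Q_{i-l}\xi_{ij},\qquad\|\mathcal Q_{i-l}\xi_{ij}\|_q\le a_l.
\end{equation}
Burkholder's inequality gives $\|\sum_ic_i\mathcal Q_{i-l}\xi_{ij}\|_q\lesssim|c|a_l$. Summing over $l\ge0$ or over $l>m$ proves (i).

The variable in (ii) is $\sum_{s<\min B}\mathcal Q_s\sum_{i\in B}\xi_{ij}$. By the same inequality, its squared norm is at most a constant times $\sum_{t\ge1}(\sum_{l\ge t}a_l)^2$. This is bounded because $\mathfrak a>3/2$.

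Finally, orthogonality gives $|\cov(\xi_{0j},\xi_{lj'})|\le\sum_sa_sa_{s+|l|}\lesssim(1+|l|)^{-\mathfrak a}$. The error in (iii) is thus at most a constant times $\sum_{l\ge1}\min(l,|B|)\,l^{-\mathfrak a}\lesssim|B|^{1/2}$.
\end{proof}

\begin{lemma}\label{l:var}
\begin{itemize}
\item[(i)] Suppose that Assumption~\ref{a1} holds. Choose $\mathfrak b>0$ with $\nu<(1-\mathfrak b)(q/2-1)$; for independent observations, $\mathfrak b=0$ is also allowed. Let $T_{1j},\ldots,T_{kj}$ be the sums of $X_{ij}$ over $k=\lfloor n/m\rfloor$ consecutive batches of length $m=\lfloor n^{\mathfrak b}\rfloor$. Then Assumption~\ref{a2} holds for
\[
\widehat\sigma_j^2=\frac1{2m(k-1)}\sum_{t=2}^k(T_{tj}-T_{t-1,j})^2.
\]
\item[(ii)] Under Assumption~\ref{a3}, $\|\widehat\sigma_j^2/\sigma_j^2-1\|_s\lesssim\sqrt{s/n}$ uniformly in $j$ and $2\le s\le n$. Hence $\max_j|\widehat\sigma_j/\sigma_j-1|=O_p(\sqrt{\log p/n})$.
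\end{itemize}
\end{lemma}
\begin{proof}
(i) The matrix $W$ is positive semidefinite, annihilates constants and has trace one. The sequence $y_t=(T_{tj}-T_{t-1,j})/(\sigma_j\sqrt{2m})$ is a stationary causal function of the i.i.d.\ batches of innovations. By Lemma~\ref{l:dep}, $\|y_t\|_q\lesssim1$ and $\E y_t^2=1+O(m^{-1/2})$. For independent observations, $\E y_t^2=1$.

Replace the innovations of a batch one at a time. This shows that the $L^q$ dependence coefficient of $y_t$ at lag $l\ge3$ is $O\{m^{3/2}(lm)^{-\mathfrak a}\}=O(l^{-\mathfrak a})$. Hence $y_t^2$ has $L^{q/2}$ coefficients $O\{(1+l)^{-\mathfrak a}\}$. For small $c>0$,
\[
\pr\Big(\Big|\sum_{t=2}^k(y_t^2-\E y_t^2)\Big|>kn^{-c}\Big)\lesssim k^{1-q/2}n^{cq/2}=o(1/p).
\]
For $q>4$ this follows from Lemma~\ref{f:nag}. For $q\le4$, decompose $y_t^2-\E y_t^2$ as in \eqref{proj}. Burkholder's inequality bounds the $L^{q/2}$ norm of the sum by $Ck^{2/q}$, and Markov's inequality applies. A union bound over $j$ finishes the proof.

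(ii) Split the squared differences according to the parity of $i$. Each part is a sum of i.i.d.\ sub-exponential variables, so Bernstein's inequality gives the moment bound. For the maximum, take $s=\log p$.
\end{proof}

\end{document}
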